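# HIGHER SYMPLECTIC VOLUMES, GLOBAL MODULI AND GIBBS STATES FOR THE CUBIC SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every polynomial $f$ defines a system of actions for the periodic defocusing cubic Schrödinger equation, the periods of $f(\lambda)p\,d\lambda$ on the spectral curve. We prove that these periods are global moduli of real curves exactly when $f$ does not change sign, and we find their range in finite and infinite genus. For every $f$ and every square integrable potential we evaluate the infinite genus limit of the ratio of the higher and classical symplectic volumes. It is a determinant of size $\deg f$ formed from normalized differentials of the second kind. As an application, we express the Gibbs states of the higher integrals in action-angle variables.

**Contents.**

1. Introduction.
2. Spectrum. Birkhoff coordinates.
3. Quasimomentum. Trace formulas.
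4. Variation of the periods.
5. Nested gaps.
6. Weighted periods are moduli.
7. Symplectic volume elements.
8. Gaussian measure in Birkhoff coordinates.
9. Higher Gibbs states.

## 1. Introduction

The equation
$$i\psi_t=-\psi''+2|\psi|^2\psi$$
on the circle of length one conserves a sequence of local integrals
$$H_1=\int|\psi|^2,\qquad H_2=-i\int\psi'\bar\psi,\qquad H_3=\int|\psi'|^2+|\psi|^4,\qquad\dots$$
Their linear combinations $H_f$ are labelled by polynomials $f$. A trace formula splits $H_f$ into a sum $\sum I_n^f$ of periods of $f(\lambda)p\,d\lambda$, where $p$ is the quasimomentum. The weight $f=1$ gives the classical actions $I_n$, and the other weights belong to higher symplectic structures. Formally, the Gibbs state of $H_f$ is
$$e^{-H_f}\prod dI_n\,d\theta_n=\det\Big[\frac{\partial I^f_i}{\partial I_j}\Big]^{-1}\prod e^{-I^f_n}\,dI_n^f\,d\theta_n. \tag{1}$$
To make sense of (1), one must know that the $I_n^f$ are coordinates, find their range, and control the determinant as the genus grows.

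McKean and Vaninsky [MV1, MV2] carried this out for the energy $H_3$; see also [V2]. Vaninsky [V], using ideas of Krichever and Phong [KP], considered general curves with real branch points. For the weights $1$ and $\lambda^2$ he proved that the period map has a nonvanishing Jacobian. For the weight $\lambda$ he found the asymptotics of the determinant in (1), which is the ratio of two symplectic volumes. His formula contains an unevaluated integral of a monodromy entry over an infinite-dimensional torus.

The later global theory concerns the classical actions, the gap lengths and the slit heights [GK, KK1, KK2, Ko1]. Molnar [Mo] used the higher periods to estimate Sobolev norms. Invariant measures for the higher integrals were constructed in [V3, Z] by methods that do not give (1).

We prove three results.

*Moduli* (Theorem 1). The weighted periods, together with the $b$-periods of $dp$ and one constant, determine a real curve if and only if $f$ does not change sign. For $f\ge0$ they fill the whole positive orthant. In infinite genus, $I\mapsto I^f$ is a homeomorphism of weighted $\ell^1$ cones.

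*Volumes* (Theorem 2). For $f=\prod_{i=1}^m(\lambda-z_i)$ and any $L^2$ potential, the normalized determinant converges to
$$\frac{\det[D_{j-1}(z_i)]_{i,j=1}^m}{\prod_{i<j}(z_j-z_i)}.$$
Here $\Delta$ is the discriminant, and the $D_j\,d\lambda/\sqrt{\Delta^2-1}$ are normalized differentials of the second kind. In particular, the integral left in [V] equals $\Delta'(0)$.

*Gibbs states* (Theorem 3). Formula (1) holds, with the exact constant and without cutoffs, for every strictly positive $f$ of degree at least four.

Sections 2 to 4 collect the spectral facts and the variational formulas. Section 5 compares two spectra, which gives injectivity in infinite genus. Theorems 1 and 2 are proved in Sections 6 and 7. The last two sections treat the Gibbs states.

## 2. Spectrum. Birkhoff coordinates

Write $\langle x\rangle=1+|x|$. Let $h^s$ be the space of complex sequences with $\sum\langle n\rangle^{2s}|w_n|^2<\infty$. Let $\mathcal C_s$ be the cone of nonnegative sequences with $\sum\langle n\rangle^sI_n<\infty$, with the topology of this norm. Constants may depend on $f$.

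For $\psi\in L^2$, let $\Delta(\lambda)$ be half the trace of the monodromy matrix of
$$\begin{pmatrix}i&0\\0&-i\end{pmatrix}\partial_x+\begin{pmatrix}0&\psi\\ \bar\psi&0\end{pmatrix}.$$
For $\psi=0$ we have $\Delta=\cos\lambda$, so $\lambda$ is normalized as in [V] with $l_x=1$. The roots of $\Delta^2=1$ are the ends of the disjoint gaps $G_n=[\lambda_n^-,\lambda_n^+]$, $n\in\mathbb Z$. A gap is *closed* if it is a point. Each gap contains one zero $\lambda_n^\bullet$ of $\Delta'$. Put $\pi_0=1$, $\pi_n=\pi n$ for $n\ne0$, and
$$\chi(\lambda,\mu)=\lim_{N\to\infty}\prod_{|n|\le N}\frac{\mu_n-\lambda}{\pi_n}.$$
Then, by [GK],
$$\Delta'=\chi(\cdot,\lambda^\bullet),\qquad 1-\Delta^2=\chi(\cdot,\lambda^-)\chi(\cdot,\lambda^+). \tag{2}$$
For the Dirichlet eigenvalues $\mu_n\in G_n$, the function $\chi(\cdot,\mu)$ is the monodromy entry $m_{12}$ of [V].

We use three known results.

**(A)** [GK] There is a canonical real analytic diffeomorphism $\Phi:L^2\to h^0$ with $I_n=|\Phi_n|^2$. It restricts to a diffeomorphism $H^s\to h^s$ for every integer $s\ge1$. The spectrum depends only on $I\in\mathcal C_0$. The differential $\mathcal F=d_0\Phi$ is the Fourier transform, up to a sign and a reflection of the index.

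**(B)** [KST] For every integer $s\ge1$, the map $\Phi-\mathcal F:H^s\to h^{s+1}$ is real analytic.

**(C)** [Mo] Bounded sets of actions in $\mathcal C_2$ come from bounded sets of $H^1$. On such sets, $|\lambda_n^\pm-\pi n|\le C/\langle n\rangle$.

## 3. Quasimomentum. Trace formulas

We work in two settings. In the *periodic* one, $p$ is the branch of $\arccos\Delta$ in the upper half-plane $\mathbb C_+$ with $p=\lambda+o(1)$, and we put $u_n=\pi n$.

In the *finite* one, we start from any $r$ disjoint nondegenerate real intervals $G_1<\dots<G_r$. They define the curve $y^2=R(\lambda)=\prod(\lambda-\lambda_n^-)(\lambda-\lambda_n^+)$. Take $\sqrt R\sim\lambda^r$ off the gaps, let $a_n$ encircle $G_n$, and set
$$A_n(q)=\frac1{2\pi i}\oint_{a_n}\frac{q\,d\lambda}{\sqrt R}=\frac{(-1)^{r-n}}{\pi}\int_{G_n}\frac{q\,d\lambda}{\sqrt{|R|}}. \tag{3}$$
A real polynomial $q$ with $A_n(q)=0$ has a zero inside $G_n$. So the $A_n$ are independent on polynomials of degree less than $r$. Consequently there are monic polynomials $P_j$ of degree $r+j$ with $A_n(P_j)=0$ for all $n$. The polynomial $P_0$ has one zero inside each gap and no others. Define $p$ off the gaps by $p'=P_0/\sqrt R$ and $p=\lambda+O(1/\lambda)$. Its real part takes a constant value $u_n$ on $G_n$, and $u_1<\dots<u_r$. These numbers carry the same information as the $b$-periods and the constant $a_0^-$ in [V].

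In both settings, $p=u+iv$ is continuous up to the real line, $p-\lambda\to0$ at infinity, and
$$p(\lambda)=\lambda+\frac1\pi\int\frac{v(t)\,dt}{t-\lambda}. \tag{4}$$
On the line, $u$ is nondecreasing and $G_n=\{u=u_n\}$. The function $v$ is integrable, positive inside the gaps and zero elsewhere. Both functions are real analytic away from the $\lambda_n^\pm$. The even extension of $v$ to $\mathbb C$ is subharmonic, with Riesz measure $du/\pi$. In the finite setting these properties follow from the signs of $P_0/\sqrt R$. For the periodic setting see [KK1] and [Ko2, §2].

For a polynomial $f$ put
$$I_n^f=\frac2\pi\int_{G_n}fv\,d\lambda=\frac i\pi\oint_{a_n}fp\,d\lambda,\qquad I_n=I_n^1,\qquad \mathcal N=\sum I_n. \tag{5}$$
In the periodic setting, $I_n$ is the action in (A), and each $I_n^f$ is continuous on $\mathcal C_0$. For smooth $\psi$, the trace formulas state that $\sum_nI_n^{\lambda^j}$ is a constant multiple of $H_{j+1}$ [MV2, GK, Mo]. We write $H_f=\sum I_n^f$.

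Estimates like the first one below are familiar from [KK1, KK2].

**Lemma 1.**

i. *On the line, $v\le2\sqrt{\mathcal N}$ and $|u(x)-x|\le3\sqrt{\mathcal N}$.*

ii. *In the periodic setting, $\sum|\mu_n-\pi n|^3\le C(1+\mathcal N)^2$ for any $\mu_n\in G_n$.*

iii. *If $f\ge0$ is a nonzero polynomial of degree $2k$, then $\mathcal N\le C\big(1+\sum\langle u_n\rangle^{-2k}I_n^f\big)$.*

*Proof.* By (4), $v(x+iy)-|y|$ is the Poisson integral of a function of mass $\pi\mathcal N/2$. Averaging over a disc of radius $t$ gives $v(x)\le t+\mathcal N/t$. Hence $v\le2\sqrt{\mathcal N}$.

The function $u-x$ is a Hilbert transform of $v$, so
$$\int(u-x)^2=\int v^2\le\pi\mathcal N^{3/2}.$$
Let $d=u(x)-x$. Since $u$ is monotone, $|u(t)-t|\ge|d|/2$ for $t$ between $x$ and $x+d/2$. This interval contributes at least $|d|^3/8$ to the integral, which proves i.

For $x=\mu_n$ the interval lies within $3\sqrt{\mathcal N}$ of $\pi n$. A point therefore belongs to at most $1+2\sqrt{\mathcal N}$ such intervals. Summation gives ii.

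By i, the set $|\lambda|\le\sqrt{\mathcal N}/8$ carries at most half of the mass of $v$. If $\lambda\in G_n$ lies outside this set, then $|u_n|\le25|\lambda|$. For large $\mathcal N$ this gives $f(\lambda)\ge c\langle u_n\rangle^{2k}$, and iii follows. ∎

In particular, let $f$ be as in iii and let the potential be periodic with $\mathcal N\le M$. Then
$$C^{-1}\langle n\rangle^{2k}I_n\le I_n^f\le C\langle n\rangle^{2k}I_n\qquad\text{for }|n|\ge n_0(M). \tag{6}$$

Let $\mathcal M$ be the set of real sequences with $\sum|\mu_n-\pi n|^3\le M$. It is compact in the product topology.

**Lemma 2.** *The product $\chi$ converges uniformly on $\mathcal M$, locally uniformly in $\lambda$, and $|\chi|\le Ce^{|\operatorname{Im}\lambda|}$. The ratio $\chi(\lambda,\mu)/(-\sin\lambda)$ tends to $1$ as $\lambda\to\pm i\infty$, uniformly on $\mathcal M$. For fixed $\mu$ it also tends to $1$ on the circles $|\lambda|=\pi(j+\frac12)$, $j\to\infty$.*

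*Proof.* The ratio equals $\prod\big(1+d_n/(\pi n-\lambda)\big)$ with $d_n=\mu_n-\pi n$. Over any set of indices,
$$\sum\frac{|d_n|}{|\pi n-\lambda|}\le\|d\|_3\,\big\|(\pi n-\lambda)^{-1}\big\|_{3/2}.$$
The last norm is bounded when $\operatorname{dist}(\lambda,\pi\mathbb Z)\ge1$. It tends to zero as $|\operatorname{Im}\lambda|\to\infty$, and also on tails of the index set, locally uniformly in $\lambda$. On the circles, split off finitely many terms and use the smallness of the tail of $\|d\|_3$. The maximum principle handles the discs around $\pi\mathbb Z$. ∎

## 4. Variation of the periods

In this section the curve is finite. Put $\operatorname{Vd}(x)=\prod_{i<j}(x_j-x_i)$. On $G_1\times\dots\times G_r$ consider the probability measure
$$d\sigma=\text{const}\cdot\operatorname{Vd}(\mu)\prod_n\frac{d\mu_n}{\sqrt{|R(\mu_n)|}}.$$
Its density is proportional to the Jacobian of the Abel map. Thus $\sigma$ is the law of the Dirichlet eigenvalues under the flat measure on the invariant torus.

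**Lemma 3.**

i. *If $f\not\equiv0$ does not change sign, then $(u_n,I_n^f)_{n=1}^r$ are real analytic local coordinates on the space of curves.*

ii. *For every polynomial $f$, at fixed $u_1,\dots,u_r$,*
$$\det\Big[\frac{\partial I_i^f}{\partial I_j}\Big]=\int\prod_{n=1}^rf(\mu_n)\,d\sigma. \tag{7}$$

iii. *For distinct $z_1,\dots,z_m$,*
$$\int\prod_{i=1}^m\prod_{n=1}^r(z_i-\mu_n)\,d\sigma=\frac{\det[P_{j-1}(z_i)]_{i,j=1}^m}{\operatorname{Vd}(z)}. \tag{8}$$

*Proof.* Near $G_n$ we have
$$p=u_n+\phi_n(\lambda)\sqrt{(\lambda-\lambda_n^-)(\lambda-\lambda_n^+)}.$$
Here $\phi_n$ is holomorphic, and $\phi_n(\lambda_n^\pm)\ne0$ because $P_0(\lambda_n^\pm)\ne0$. The quantities $u_n$, $\phi_n$ and $I^f_n$ are given by contour integrals, so they are analytic in the branch points.

Take a variation of the branch points with all $\delta u_n=0$. The local form of $p$ shows that $q=-2\sqrt R\,\delta p$ is entire. It also shows that $q(\lambda_n^\pm)$ is a nonzero multiple of $\delta\lambda_n^\pm$. Since $\delta p=O(1/\lambda)$, the function $q$ is a real polynomial of degree less than $r$. By (5),
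$$\delta I_n^f=A_n(fq).$$
Suppose that $f$ has one sign and that all $\delta I_n^f$ vanish. Then $q$ has a zero in each of the $r$ gaps. So $q=0$ and the variation is zero, which proves i.

By i with $f=1$, the variations with $\delta u=0$ form a space of dimension $r$. Hence $q$ runs through all real polynomials of degree less than $r$, and the Jacobian is
$$\det[A_n(f\lambda^{j-1})]\big/\det[A_n(\lambda^{j-1})].$$
Insert (3) and take the $n$-th integration out of the $n$-th row. This gives (7).

Finally,
$$\operatorname{Vd}(\mu)\operatorname{Vd}(z)\prod_{i,n}(z_i-\mu_n)=\operatorname{Vd}(\mu_1,\dots,\mu_r,z_1,\dots,z_m).$$
The right side is the determinant of the values of $1,\lambda,\dots,\lambda^{r-1},P_0,\dots,P_{m-1}$ at these $r+m$ points. Apply $A_n$ to the row of $\mu_n$ for each $n$. Since $A_n(P_j)=0$, the matrix becomes block triangular, and (8) follows. ∎

**Remark.** The zero count in i is the one used in [V], where (7) appears for $f=\lambda$. The device behind (8) is that of the Heine and Christoffel formulas for multiple orthogonal polynomials [BK, De]. For $m=1$, compare the averaging formulas of [FFM].

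## 5. Nested gaps

The next lemma shows that two different spectra can always be told apart by an inclusion in a single gap.

**Lemma 4.** *Let $p\ne\tilde p$ be the quasimomenta of two periodic $L^2$ potentials. After possibly exchanging them, there is an $n$ such that $\tilde G_n$ lies in the interior of $G_n$ and $\tilde v<v$ on $\tilde G_n$.*

*Proof.* Suppose that there is no such $n$ in either order. Put $g=p-\tilde p=\xi+i\eta$. This function tends to zero at infinity and is not constant.

First we show that $g(\mathbb C_+)$ meets the imaginary axis. Otherwise $\xi$ has one sign, and Harnack's inequality gives $|\xi(iy)|\ge c/y$ for $y\ge1$. But (4) and dominated convergence give
$$y\,\xi(iy)=\frac1\pi\int\frac{yt\,\eta(t)}{t^2+y^2}\,dt\to0.$$

The image $g(\mathbb C_+)$ is open. After an exchange of $p$ and $\tilde p$ if necessary, it contains $iy$ for all $y$ in an interval of positive numbers. Choose such a $y$ that is neither a value of $\eta$ at an end of a gap of either potential nor a critical value of $\eta$ on the line. Only countably many values are excluded.

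The set $\{x\in\mathbb R:\eta(x)>y\}$ then consists of finitely many intervals $(\alpha_j,\beta_j)$, with $\eta'(\alpha_j)>0>\eta'(\beta_j)$. On $[\alpha_j,\beta_j]$ we have $v\ge y$, so this interval lies inside one gap $G_n$. On it, $\xi=\pi n-\tilde u$ is nonincreasing.

For small $\varepsilon>0$, we count the solutions of $g=\varepsilon+iy$ in $\mathbb C_+$ by the argument principle. The winding number of $g(\mathbb R\cup\{\infty\})$ is the signed number of its crossings with the horizontal ray to the right of $\varepsilon+iy$. The upward crossings occur at points $\alpha_j$ and the downward ones at points $\beta_j$. The number of solutions is therefore
$$\#\{j:\ \xi(\alpha_j)>0\ge\xi(\beta_j)\}. \tag{9}$$

Take an index $j$ counted in (9). If $\xi(\beta_j)<0$, then $\tilde u(\alpha_j)<\pi n<\tilde u(\beta_j)$. In that case $\tilde G_n\subset(\alpha_j,\beta_j)$, where $v>\tilde v$, contrary to our assumption. Hence $\xi(\beta_j)=0$, and $\beta_j$ is an interior point of both $G_n$ and $\tilde G_n$.

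Near $\beta_j$ the function $g$ is purely imaginary on the line. It therefore continues analytically across the line, with $g(\beta_j)=iy$ and $g'(\beta_j)=i\eta'(\beta_j)$. So $g=\varepsilon+iy$ has the solution
$$\beta_j+\frac{i\varepsilon}{|\eta'(\beta_j)|}+O(\varepsilon^2)\in\mathbb C_+.$$
By (9), these are all the solutions, and they approach the real line as $\varepsilon\to0$. But $g(\lambda_0)=iy$ for some $\lambda_0\in\mathbb C_+$, so there is also a solution near $\lambda_0$. This is a contradiction. ∎

**Remark.** The gap given by Lemma 4 has larger length, larger height $\max v$ and larger action. The known uniqueness theorems for these three sets of data [Ko1, KK2] therefore all follow from it.

## 6. Weighted periods are moduli

**Theorem 1.** *Let $f\not\equiv0$ be a real polynomial.*

i. *For each $r\ge1$, the map from the branch points $\lambda_1^-<\lambda_1^+<\dots<\lambda_r^+$ to $(u_n,I_n^f)_{n=1}^r$ is injective if and only if $f$ does not change sign. If $f\ge0$, it is a real analytic diffeomorphism onto*
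$$\Omega=\{u_1<\dots<u_r\}\times(0,\infty)^r.$$

ii. *If $f\ge0$ has degree $2k$, then for every $s\ge0$ the map $I\mapsto I^f$ of the periodic problem is a homeomorphism of $\mathcal C_s$ onto $\mathcal C_{s-2k}$.*

*Proof.* i. Let $f\ge0$. By Lemma 3 the map is a local diffeomorphism into $\Omega$. We show that it is proper.

Let $(u,I^f)$ stay in a compact subset of $\Omega$. Lemma 1 bounds $\mathcal N$, the function $v$ and the branch points. Since $I_n^f\le C|G_n|$, the gap lengths are bounded below. Suppose that the band between $G_n$ and $G_{n+1}$ has length $\ell<1$. Apply Jensen's formula to $v$ on a unit disc centred in this band. Since $v$ vanishes at the centre,
$$\frac{u_{n+1}-u_n}{\pi}\log\frac1\ell\le1+2\sqrt{\mathcal N}.$$
So the band lengths are bounded below too, and the map is proper. A proper local diffeomorphism from a connected set to the convex set $\Omega$ is a diffeomorphism onto $\Omega$.

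Now let $f$ change sign. Place all the gaps where $f>0$, and then move one of them to where $f<0$. By (7) the Jacobian takes both signs. This is impossible for an injective $C^1$ map of a connected open set.

ii. If $p\ne\tilde p$, Lemma 4 gives an $n$ with $I_n^f\ne\tilde I_n^f$. So the map is injective. It is continuous, by (6) and the continuity of each coordinate.

A subset of $\mathcal C_s$ is precompact exactly when it is bounded and has uniformly small tails. If the $I^f$ range over a compact subset of $\mathcal C_{s-2k}$, then Lemma 1(iii) bounds $\mathcal N$, and (6) controls the tails of $I$. Hence the map is proper.

Let $S\subset\mathbb Z$ be finite. By (2), the quasimomentum of a potential with open gaps $G_n$, $n\in S$, is that of the corresponding finite curve, with $u_n=\pi n$. By (A), its actions are arbitrary in $(0,\infty)^S$. By part i with $f=1$, every curve with these $u_n$ arises in this way. Applying part i to $f$, we find that
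$$I\mapsto I^f\ \text{ is a diffeomorphism of }(0,\infty)^S. \tag{10}$$
Thus the image contains all finitely supported nonnegative sequences, and these are dense. A proper continuous injection with dense image is a homeomorphism. ∎

## 7. Symplectic volume elements

In terms of the divisor $\gamma_n$, the higher symplectic structures are
$$\omega^f=\sum f(\lambda(\gamma_n))\,\delta p(\gamma_n)\wedge\delta\lambda(\gamma_n).$$
Restrict them to the potentials whose open gaps are those with $|n|\le N$. The ratio of the top powers of $\omega^f$ and $\omega^1$ is $\prod f(\mu_n)$. By (7), its average over the torus is
$$\operatorname{Jac}_N=\det\Big[\frac{\partial I_i^f}{\partial I_j}\Big]_{|i|,|j|\le N},$$
the volume ratio considered in [V].

The linear equation suggests the normalization. There $I_n^f=f(\pi n)I_n$, and for $f=\prod_{i=1}^m(\lambda-z_i)$,
$$\prod_{|n|\le N}\frac{f(\pi n)}{\pi_n^m}\to\prod_{i=1}^m(-\sin z_i). \tag{11}$$

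**Theorem 2.** *Let $I\in\mathcal C_0$, with discriminant $\Delta$.*

i. *For each $j\ge0$ there is an entire function $D_j$, unique modulo $D_0,\dots,D_{j-1}$, such that*
$$|D_j(\lambda)|\le C\langle\lambda\rangle^je^{|\operatorname{Im}\lambda|},\qquad D_j(\lambda)\sim-\lambda^j\sin\lambda\quad(\lambda\to\pm i\infty),$$
$$\oint_{a_n}\frac{D_j\,d\lambda}{\sqrt{\Delta^2-1}}=0\quad\text{for all }n.$$
*One has $D_0=\Delta'$.*

ii. *Let $I^{(N)}\to I$ in $\mathcal C_0$, where $I_n^{(N)}>0$ exactly for $|n|\le N$. For $f=\prod_{i=1}^m(\lambda-z_i)$,*
$$\lim_{N\to\infty}\frac{\operatorname{Jac}_N(I^{(N)})}{\prod_{|n|\le N}\pi_n^m}=W_f(I):=\frac{\det[D_{j-1}(z_i)]_{i,j=1}^m}{\operatorname{Vd}(z)}. \tag{12}$$
*At multiple roots the quotient is understood by continuity.*

iii. *If $f\ge0$, then $W_f(I)>0$ unless $f$ vanishes at a closed gap, in which case $W_f(I)=0$.*

*Proof. Step 1: compactness.* By (A), the discriminants $\Delta_N$ converge to $\Delta$ locally uniformly, and each gap converges. Complete $(\mu_n)_{|n|\le N}$ by the closed gaps of the $N$-th potential. By Lemma 1(ii), the measures $\sigma_N$ of Section 4 then live on one compact set $\mathcal M$. Pass to a subsequence that converges weakly to some $\sigma$.

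By Lemma 2, for every $m$ and locally uniformly in $z$,
$$W_N(z_1,\dots,z_m):=\int\prod_i\chi(z_i,\mu)\,d\sigma_N\ \to\ W(z_1,\dots,z_m):=\int\prod_i\chi(z_i,\mu)\,d\sigma.$$
Let $t_N$ be the part of the product $\chi$ with $|n|>N$. It tends to $1$ locally uniformly. By (7), the quotient on the left of (12) equals $W_N(z)/\prod t_N(z_i)$, so it tends to $W(z)$ along the subsequence.

*Step 2: existence.* Put $E_j=-t_NP_j/\prod_{|n|\le N}\pi_n$. By (8),
$$W_N(z)=\det[E_{j-1}(z_i)]/\operatorname{Vd}(z). \tag{13}$$
By (2), $E_j/\sqrt{\Delta_N^2-1}$ is a constant multiple of $P_j/\sqrt R$. Its periods therefore vanish.

For each $j$, choose distinct $\zeta_1,\dots,\zeta_j$ with $W(\zeta)\ne0$. By Lemma 2, points far up the imaginary axis will do. For $j=0$ the empty product gives $W=1$. For large $N$ define
$$D_j^{(N)}(\lambda)=\prod_{i=1}^j(\lambda-\zeta_i)\,\frac{W_N(\zeta,\lambda)}{W_N(\zeta)}.$$
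Expanding (13) along the row of $\lambda$ shows that $D_j^{(N)}-E_j$ is a combination of $E_0,\dots,E_{j-1}$. So $D_j^{(N)}$ has zero periods, and it can replace $E_j$ in (13).

These functions converge to
$$D_j(\lambda)=\prod_{i=1}^j(\lambda-\zeta_i)\,\frac{W(\zeta,\lambda)}{W(\zeta)}.$$
Lemma 2 gives the required bound and asymptotics for $D_j$. The periods, taken over fixed contours, pass to the limit. So does (13), which gives
$$W(z)=\det[D_{j-1}(z_i)]/\operatorname{Vd}(z).$$

*Step 3: uniqueness.* We use the following observation. Let $F$ be entire, with $|F|\le C\langle\lambda\rangle^je^{|\operatorname{Im}\lambda|}$ for some $j\ge-1$, and let $F$ vanish at a point $\tau_n$ of each gap. Then
$$F=q\,\chi(\cdot,\tau),\qquad \deg q\le j, \tag{14}$$
where $q$ is a polynomial and $q=0$ if $j=-1$. Indeed, $F/\chi$ is entire, and it is $O(|\lambda|^j)$ on the circles of Lemma 2.

Suppose now that $F$ satisfies the bound of order $j\ge0$, has zero periods, and is $o(|\lambda|^je^{|\lambda|})$ as $\lambda\to\pm i\infty$. We claim that $F$ is a combination of $D_0,\dots,D_{j-1}$.

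The function $\overline{F(\bar\lambda)}$ has the same properties, so we may take $F$ real on the line. Then $F$ has a zero in each gap; at a closed gap this is the vanishing of a residue. In (14), the behaviour at $\pm i\infty$ forces $\deg q\le j-1$. If $j=0$, then $F=0$. Otherwise, subtracting a multiple of $D_{j-1}$ gives the same hypotheses with $j-1$ in place of $j$. The claim follows by induction.

This proves uniqueness. The function $\Delta'$ satisfies the conditions for $j=0$, by (2), Lemma 2 and the vanishing of the periods of $dp$. The determinant in (12) is unchanged by triangular changes of the $D_j$. Hence $W$ does not depend on the subsequence, which proves i and ii.

*Step 4: positivity.* If $f\ge0$, then $m$ is even and $W_f\ge0$ by (7). All the $D_j$ vanish at a closed gap, so $W_f=0$ if $f$ vanishes there.

Suppose that $f$ vanishes at no closed gap and that $W_f=0$. Then some nonzero combination $F$ of $D_0,\dots,D_{m-1}$ is divisible by $f$. By uniqueness, their span is invariant under $F\mapsto\overline{F(\bar\lambda)}$, so we may take $F$ real. Since $f\ge0$ and the periods of $F$ vanish, $F/f$ has a zero in each gap. It also satisfies the bound of order $-1$. By (14), $F=0$, a contradiction. ∎

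**Corollary.** *For $f=\lambda^m$,*
$$W_f=\frac{\operatorname{Wr}(D_0,\dots,D_{m-1})(0)}{0!\,1!\cdots(m-1)!},$$
*where $\operatorname{Wr}$ is the Wronskian. Whenever $W_f\ne0$,*
$$\frac{\log|\operatorname{Jac}_N|}{2N}=m\Big[\log\pi N-1+\frac{\log2\pi N}{2N}\Big]+\frac{\log|W_f|}{2N}+o\Big(\frac1N\Big).$$
*For $m=1$ one has exactly $\operatorname{Jac}_N=\prod_{|n|\le N}\lambda_n^\bullet$, and $W_f=\Delta'(0)$.*

*Proof.* Let all the $z_i$ tend to $0$ in (12) and use Stirling's formula. The exact identity is (7) and (8) with $m=1$. ∎

**Remark.** The case $m=1$ is the expansion of [V, Lemma 7], with the torus average of $m_{12}(0)$ now evaluated. That expansion fails when $\Delta'(0)=0$. For even $m$, the limit degenerates only when $0$ is a closed gap.

## 8. Gaussian measure in Birkhoff coordinates

From now on $f$ is strictly positive on the line and has degree $2k\ge4$. Put $f_n=f(\pi n)$ and $Q(w)=\sum f_n|w_n|^2$. We identify $\psi$ with $w=\mathcal F\psi$, and set
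$$d\gamma=\prod_n\frac{f_n}{\pi}e^{-f_n|w_n|^2}d^2w_n.$$
The space $X=h^{k-3/4}$ has full measure and is compactly embedded in $h^{k-1}$. The Cameron–Martin space $\mathcal H$ is $h^k$, with $|w|_{\mathcal H}^2=2Q(w)$.

Since $I_n^f=(f_n+o(1))I_n$ at small amplitude, $Q$ is the quadratic part of $H_f$. Write $H_f=Q+V_f$. Each monomial in the density of $H_{j+1}$ has weight $j+2$, where factors and derivatives both count one. So the monomials of $V_f$ have at least four factors and at most $2k-2$ derivatives in total. After integration by parts, no factor carries more than $k-1$ derivatives, and at most two carry that many. Hence $V_f$ extends continuously to $H^{k-1}$.

On the side of the actions, put
$$Y(I)=\sum_n(I_n^f-f_nI_n).$$
By (C), the $n$-th term is at most $C\langle n\rangle^{2k-2}I_n$ in absolute value, uniformly on bounded subsets of $\mathcal C_{2k-2}$. So $Y$ is continuous on $\mathcal C_{2k-2}$ and bounded on its bounded sets. We also regard $Y$ as a function on $h^{k-1}$, through $I_n=|w_n|^2$.

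**Lemma 5.** *The Birkhoff map sends $e^{-V_f}d\gamma$ to $e^{-Y}d\gamma$.*

*Proof.* Write $T=\Phi\mathcal F^{-1}=1+K$. By (A) and (B), $T$ is a bijection of $X$, and $K:h^{k-1}\to\mathcal H$ is analytic. The embedding $\mathcal H\subset h^{k-1}$ is Hilbert–Schmidt. Therefore $A(w)=dK(w)|_{\mathcal H}$ is Hilbert–Schmidt, and it is continuous in $w\in h^{k-1}$ in that norm. The operator $1+A$ is injective, hence invertible on $\mathcal H$.

The Ramer–Kusuoka theorem [Ra, Ku; Nu, §4.1] applies to a bijection $1+K$ such that $K$ takes values in $\mathcal H$, is continuously differentiable along $\mathcal H$ with Hilbert–Schmidt derivative $A$, and has $1+A$ invertible. It states that for $\varphi\ge0$,
$$\int\varphi(Tw)\,\Lambda\,d\gamma=\int\varphi\,d\gamma,\qquad\Lambda=|{\det}_2(1+A)|\,e^{-\operatorname{div}K-\frac12|K|_{\mathcal H}^2}. \tag{15}$$
Here ${\det}_2$ is the Carleman determinant and $\operatorname{div}$ is the Gaussian divergence. We compute $\Lambda$ using the fact that $T$ is canonical.

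Put $B=(1+A)^{-1}-1$, so that $A+B=-AB$. Since $1+A$ is symplectic on $h^0$, the operator $B$ is the symplectic adjoint of $A$. The projection $\Pi_N$ onto the modes $|n|\le N$ is self-adjoint for the symplectic form. Hence $\Pi_NB\Pi_N$ is similar to the transpose of $\Pi_NA\Pi_N$. This has two consequences:
$${\det}_2(1+A)={\det}_2(1+B),\qquad 2\operatorname{tr}\Pi_NA\Pi_N=-\operatorname{tr}\Pi_NAB\Pi_N. \tag{16}$$
The product rule for Carleman determinants gives ${\det}_2(1+A)\,{\det}_2(1+B)=e^{\operatorname{tr}AB}$. Thus
$$|{\det}_2(1+A)|=e^{\frac12\operatorname{tr}AB}. \tag{17}$$

Let $w^N=\Pi_Nw$ and $K_N(w)=\Pi_NK(w^N)$. Then $K_N$ and its derivative converge pointwise to $K$ and $A$. They are uniformly bounded on balls of $X$, because these balls are precompact in $h^{k-1}$. After multiplication by a smooth cutoff in $\|w\|_X$, the convergence therefore holds in the Malliavin space $\mathbb D^{1,2}(\mathcal H)$. The divergence is local and is continuous from this space to $L^2$. Consequently, in probability,
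$$\operatorname{div}K=\lim\big[\langle K(w^N),w^N\rangle_{\mathcal H}-\operatorname{tr}\Pi_NA(w^N)\Pi_N\big].$$
The product $A(w^N)B(w^N)$ converges to $AB$ in trace norm. By (16), the last trace tends to $-\frac12\operatorname{tr}AB$. This term cancels (17) in (15), and we obtain
$$-\log\Lambda=\lim\Big[\langle K(w^N),w^N\rangle_{\mathcal H}+\tfrac12|K(w^N)|^2_{\mathcal H}\Big]=\lim\big[Q(Tw^N)-Q(w^N)\big].$$

The potential $w^N$ is smooth, so the trace formula gives
$$Q(w^N)+V_f(w^N)=H_f=Q(Tw^N)+Y(Tw^N).$$
By continuity of $V_f$ and $Y$, we get $\Lambda=e^{-V_f(w)+Y(Tw)}$. Now apply (15) to $\varphi e^{-Y}$. ∎

## 9. Higher Gibbs states

Let $z_1,\dots,z_{2k}$ be the roots of $f$; none of them is real. By (11) and (12),
$$\rho_f(I):=\lim_{N\to\infty}\frac{\operatorname{Jac}_N}{\prod_{|n|\le N}f_n}=\frac{\det[D_{j-1}(z_i)]_{i,j=1}^{2k}}{\operatorname{Vd}(z)\prod_i\sin z_i}.$$
By Theorem 1, $\rho_f$ can also be viewed as a function of $J=I^f\in\mathcal C_{-2k}$. A sequence of independent standard exponential variables belongs to this cone almost surely.

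**Theorem 3.** *Let $f$ be strictly positive of degree $2k\ge4$. Then $Z_f=\int e^{-V_f}d\gamma$ is finite. In the variables $J_n=I_n^f$ and $\theta_n=\arg\Phi_n$,*
$$e^{-V_f}d\gamma=\frac1{\rho_f}\prod_{n\in\mathbb Z}e^{-J_n}dJ_n\,\frac{d\theta_n}{2\pi}. \tag{18}$$
*In particular, $\int\rho_fe^{-V_f}d\gamma=1$ and $Z_f=\mathbb E[1/\rho_f]$, where the expectation is over independent standard exponentials $J_n$.*

*Proof.* We first show that
$$\Big|\log\frac{\operatorname{Jac}_N}{\prod_{|n|\le N}f_n}\Big|\le C(1+\mathcal N)^{2/3}. \tag{19}$$
By (7), it suffices to bound $\sum|\log(f(\mu_n)/f_n)|$ for $\mu_n\in G_n$. We have $|(\log f)'|\le C/\langle\lambda\rangle$. For $|\pi n|\ge6\sqrt{\mathcal N}$, Lemma 1(i) shows that the $n$-th term is at most $C|\mu_n-\pi n|/\langle n\rangle$. By Hölder's inequality and Lemma 1(ii), these terms sum to at most $C(1+\mathcal N)^{2/3}$. There are $O(1+\sqrt{\mathcal N})$ other terms, each of size $O(\log(2+\mathcal N))$. This proves (19), and the same bound holds for $|\log\rho_f|$.

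By Lemma 5, we may work with $e^{-Y}d\gamma$ in Birkhoff coordinates. Under $\gamma$ the angles are uniform and independent of each other and of the actions. The $I_n$ are independent exponentials with rates $f_n$, and $I\in\mathcal C_{2k-2}$ almost surely. Let $I^{(N)}$ be the truncation of $I$ to $|n|\le N$, and put
$$\Xi_N=e^{-Y(I^{(N)})}\,\frac{\operatorname{Jac}_N(I^{(N)})}{\prod_{|n|\le N}f_n}.$$
By (10) and the change of variables formula, for bounded measurable $\varphi$,
$$\int\varphi\big(I^f(I^{(N)})\big)\,\Xi_N\,d\gamma=\int\varphi(J)\prod_{|n|\le N}e^{-J_n}dJ_n. \tag{20}$$
By Theorem 2 and the continuity of $Y$, we have $\Xi_N\to\rho_fe^{-Y}$ almost surely.

We check that the $\Xi_N$ are uniformly integrable. Consider the event
$$\mathcal E_{N,M}=\Big\{\sum\langle n\rangle^{-2}I_n^f(I^{(N)})\le M\Big\}.$$
On this event, Lemma 1(iii) bounds $\mathcal N$, and then (6) bounds $I^{(N)}$ in $\mathcal C_{2k-2}$. By (19) and the bound on $Y$, we get $\Xi_N\le C(M)$ there, independently of $N$. By (20) and Markov's inequality, the integral of $\Xi_N$ over the complement is at most $C/M$.

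Hence $\Xi_N\to\rho_fe^{-Y}$ in $L^1(\gamma)$. Pass to the limit in (20) for bounded continuous $\varphi$ depending on finitely many coordinates. We find that under $\rho_fe^{-Y}d\gamma$ the $I_n^f$ are independent standard exponentials. The density does not depend on the angles, and $\rho_f>0$. This proves (18).

Finally, (19) and Lemma 1(iii) give
$$1/\rho_f\le\exp\Big[C\Big(1+\sum\langle n\rangle^{-2k}J_n\Big)^{2/3}\Big].$$
The sum has a finite exponential moment, so $Z_f=\mathbb E[1/\rho_f]<\infty$. ∎

**Remark.** Theorems 1 and 2 include quadratic weights, but our proof of Theorem 3 does not. For $k=1$ the Gaussian measure lives below $H^1$, where (B) is not available. The decomposition for the energy is the result of [MV2].
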